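\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Syzygy bundles of large degree on a fixed curve]{Frobenius pull-backs of syzygy bundles of large degree on a fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an ample line bundle on a smooth projective curve $X$ of genus $g\geq 2$ in characteristic $p>0$. We ask whether the syzygy bundle of $A^n$ is strongly semistable for all sufficiently divisible $n$. In genus $2$, we prove that this holds if and only if $X$ cannot be defined over a finite field. In any genus, it fails for every ordinary curve over a finite field, and it holds as soon as $X$ degenerates to a suitable stable curve with components of genus at most $1$. In the latter case we obtain the Hilbert--Kunz multiplicities of the corresponding cones.
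\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective and connected curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be its absolute Frobenius. A vector bundle $M$ on $X$ is \emph{strongly semistable} if $F^{a*}M$ is semistable for all $a\geq 0$. A line bundle $L$ of degree $d\geq 2g$ has a \emph{syzygy bundle} $M_L$, defined by
$$0\to M_L\to H^0(X,L)\otimes\O_X\to L\to 0 .$$
Its rank is $r=d-g$ and its slope is $-d/r$.

By a theorem of Ein and Lazarsfeld \cite{EL}, $M_L$ is stable for every $X$ and every $L$ of degree $d\geq 2g+1$. The problem we consider is whether this theorem survives Frobenius pull-backs, at least for high powers of a given line bundle on a given curve. It matters because of the work of Brenner \cite{Br} and Trivedi \cite{Tr}: the Hilbert--Kunz multiplicity of the cone over $X\subset\P^r$ takes the expected value $d(r+1)/2r$ exactly when $M_L$ is strongly semistable.

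For $g\leq 1$ the answer is positive (see \cite{FT}). For $g\geq 2$, stability alone yields only bounds on the multiplicity \cite{Tr}. Farkas and Larson \cite[Theorem 1.4]{FL} proved strong semistability for a very general Brill--Noether curve of degree $d\geq 2r$ in $\P^r$. That range excludes complete series of degree $d>2g$. Moreover, strong semistability is a countable intersection of open conditions, so a statement about very general pairs $(X,L)$ does not apply to a prescribed curve, nor to a prescribed line bundle such as $\omega_X^n$. Monsky's plane quartics in characteristic $2$ show, for $L=\omega_X$, that the answer can depend on whether a parameter is algebraic or transcendental (see \cite{Mo}, \cite{BM}).\\

From now on $g\geq 2$. Our first result is that the analogue of the Ein--Lazarsfeld theorem is false, however large the degree.

\begin{theorem}\label{negative}
Let $Y$ be a smooth projective curve of genus $h$ and $p$-rank $\gamma$, defined over a finite field, and let $X\to Y_k$ be a non-constant morphism. Assume that $2\gamma-h>\sqrt g$, or that $Y$ is hyperelliptic and $h>\sqrt g$. Then there are a constant $c>1$ and arbitrarily large numbers $T$ such that no line bundle $L$ on $X$ with $T\leq \deg L\leq cT$ has a strongly semistable syzygy bundle.

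This applies in particular when $X$ is defined over a finite field and is ordinary or hyperelliptic.
\end{theorem}

In the other direction, consider the Zariski closure of the moduli point of $X$ in the coarse moduli space $\overline{M}_g$ over $\F_p$. We call \emph{limit} of $X$ any stable curve given by a geometric point of this closure. We say that a property holds for \emph{sufficiently divisible} $n$ if it holds for all positive multiples of some integer $n_0\geq 1$.

\begin{theorem}\label{positive}
Assume that $X$ has a limit $X_0$ such that
\begin{itemize}
\item[$(*)$] every component of $X_0$ has geometric genus $0$ or $1$, and no component of geometric genus $0$ contains two separating nodes.
\end{itemize}
\textup{(1)} For every ample line bundle $A$ on $X$, the bundle $M_{A^n}$ is strongly semistable for sufficiently divisible $n$.\\
\textup{(2)} If $X_0$ is a chain of $g$ elliptic curves, then $M_L$ is strongly semistable for every line bundle $L$ of degree $mg$, with $m\geq 3$ an integer.
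\end{theorem}

No genericity is required of the line bundle, and $p$ is arbitrary. Part (2) applies to the generic curve. It also applies to a Zariski dense set of curves over $\overline{\F_p(t)}$, namely the generic members of one-parameter families through a chain of elliptic curves.

In genus $2$ the two theorems cover all curves, and we get a complete answer.

\begin{theorem}\label{genus2}
Let $X$ have genus $2$ and let $A$ be an ample line bundle on $X$. Then $M_{A^n}$ is strongly semistable for sufficiently divisible $n$ if and only if $X$ cannot be defined over a finite field.
\end{theorem}

To prove Theorem \ref{negative}, we show that strong semistability bounds the number of rational points, and that $Y$ violates this bound over suitable finite fields. The bound is of the St\"ohr--Voloch type \cite{SV}. It comes from a nef class on $X\times X$ which Fulger and Murayama \cite{FM} constructed over the complex numbers.

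To prove Theorem \ref{positive}, we construct a basis $(s_i)$ of $H^0(X,L)$ whose members decay along the dual graph of $X_0$ at a rate measured by effective resistance. A maximum principle then bounds the degree of the relations $\sum f_is_i^q=0$, for all powers $q$ of $p$ at once. Comparing the valuations of the terms of a relation is the method of tropical independence of Jensen and Payne \cite{JP}. The use of elliptic components to control Frobenius pull-backs appears in \cite{FL}.

\section{Syzygy bundles and strong semistability}

\subsection{A vanishing criterion}
Strong semistability is insensitive to extensions of the algebraically closed base field. It is preserved by pull-back along any finite morphism of smooth curves, since such a morphism is composed of a separable morphism and of Frobenius morphisms.

\begin{lemma}\label{criterion}
A vector bundle $M$ of slope $-\beta$ on a smooth projective curve is strongly semistable if and only if $H^0(F^{a*}M\otimes\O(N))=0$ for all $a\geq 0$ and all divisors $N$ of degree less than $p^a\beta$.
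\end{lemma}
\begin{proof}
A semistable bundle of negative slope has no non-zero section, so the condition is necessary. Conversely, suppose that $G\subset F^{a*}M$ has slope $\mu>-p^a\beta$. By Riemann--Roch, $F^{b*}G\otimes\O(N)$ has a non-zero section for some $N$ of degree $-p^b\mu+O(1)$. For large $b$, this degree is less than $p^{a+b}\beta$.
\end{proof}

If $(s_i)$ is a basis of $H^0(L)$ and $q=p^a$, the sections of $F^{a*}M_L\otimes\O(N)$ are the families $(f_i)$ in $H^0(\O(N))$ such that $\sum f_is_i^q=0$.

\subsection{Elliptic curves}
On an elliptic curve, the syzygy bundle of a line bundle of degree $m\geq 2$ is semistable, and every semistable bundle is strongly semistable (see \cite{FT}, \cite{Od}). We use this in the following form.

\begin{lemma}\label{elliptic}
Let $s_1,\dots,s_m$ be a basis of sections of a line bundle of degree $m\geq 2$ on an elliptic curve, and let $q$ be a power of $p$. If $\sum f_is_i^q=0$, with $f_i\in H^0(\O(N))$ not all zero, then $\deg N\geq qm/(m-1)$.
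\end{lemma}

\section{Curves over finite fields}

\subsection{From semistability to rational points}

\begin{lemma}\label{points}
Let $\pi:X\to Y_k$ be a non-constant morphism, where $Y$ is a smooth projective curve over $\F_Q$. If $M_L$ is strongly semistable for some line bundle $L$ on $X$ of degree $d=r+g\geq 2g+1$, then
$$\# Y(\F_Q)\leq d+\frac{Qd}{r}=Q+g+r+\frac{gQ}{r}.$$
\end{lemma}
\begin{proof}
Let $\Delta_X$ be the diagonal of $X\times X$ and let $B_1$, $B_2$ be fibres of the projections ${\rm pr}_1$, ${\rm pr}_2$. Since $L$ is very ample, the natural map
$${\rm pr}_1^*M_L\to ({\rm pr}_2^*L)(-\Delta_X)$$
is surjective. On the normalization of an irreducible curve $Z\subset X\times X$, the source pulls back to a semistable bundle of slope $-(d/r)(Z\cdot B_1)$. Comparing slopes gives
$$Z\cdot\Delta_X\leq \frac dr\,(Z\cdot B_1)+d\,(Z\cdot B_2).$$
By additivity this holds for every effective divisor $Z$.

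Let $\phi$ be the $k$-linear Frobenius endomorphism of $Y_k$, of degree $Q$. Take for $Z$ the pull-back by $\pi\times\pi$ of the curve $\{(\phi(y),y)\}$. By the projection formula, its intersection numbers with $\Delta_X$, $B_1$ and $B_2$ are $\deg\pi$ times $\#Y(\F_Q)$, $Q$ and $1$ respectively.
\end{proof}

\subsection{Fields over which $Y$ has many points}

\begin{lemma}\label{many}
Under the assumptions of Theorem \ref{negative}, there is a number $\sigma>2\sqrt g$ such that, for infinitely many powers $Q$ of $p$, the curve $Y_k$ has a model over $\F_Q$ with at least $Q+\sigma\sqrt Q$ rational points.
\end{lemma}
\begin{proof}
Let $Y$ be defined over $\F_q$, with Frobenius eigenvalues $\alpha_1,\dots,\alpha_{2h}$ in $\overline\Q\subset\mathbb C$. The numbers $\zeta_j=\alpha_j/\sqrt q$ have modulus $1$, and
$$\#Y(\F_{q^n})=q^n+1-q^{n/2}\sum_j\zeta_j^n .$$
The limits of the convergent subsequences of $(\zeta_1^n,\dots,\zeta_{2h}^n)_{n\geq 1}$ form a closed subgroup $G$ of $(S^1)^{2h}$. By Kronecker's theorem, $(z_j)$ lies in $G$ if and only if $\prod z_j^{m_j}=1$ for every integer vector $(m_j)$ with $\prod\zeta_j^{m_j}=1$.

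Choose a $p$-adic valuation $v$ on $\overline\Q$ with $v(q)=1$. A relation $\prod\zeta_j^{m_j}=1$ implies $\sum m_jv(\zeta_j)=0$. Hence the point with coordinates $z_j=\exp(2\pi i\,v(\zeta_j))$ lies in $G$. Exactly $2\gamma$ of the numbers $v(\zeta_j)$ are equal to $\pm\frac12$, and for these $z_j=-1$. Therefore ${\rm Re}\sum z_j\leq 2h-4\gamma$. If $2\gamma-h>\sqrt g$, any $\sigma$ with $2\sqrt g<\sigma<4\gamma-2h$ will do.

If $Y$ is hyperelliptic, its quadratic twist over $\F_{q^n}$ has $q^n+1+q^{n/2}\sum\zeta_j^n$ points. As $(1,\dots,1)\in G$, any $\sigma$ with $2\sqrt g<\sigma<2h$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Choose $\sigma'$ with $2\sqrt g<\sigma'<\sigma$, and an interval $[x_1,x_2]$ with $0<x_1<\sqrt g<x_2$ on which $x+g/x\leq\sigma'$. Let $Q$ be as in Lemma \ref{many}, and large. Suppose that $M_L$ is strongly semistable and that
$$x_1\sqrt Q\leq \deg L-g\leq x_2\sqrt Q .$$
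Lemma \ref{points} gives $\sigma\sqrt Q\leq g+\sigma'\sqrt Q$, which is false for large $Q$. So any $c$ with $1<c<x_2/x_1$ is suitable. The last assertion is the case $Y_k=X$, since $g>\sqrt g$.
\end{proof}

\section{Degenerations and electrical networks}

In this section, $K$ is a complete, algebraically closed, non-Archimedean field of characteristic $p$ with $\log|K^*|=\Q$, and $X$ is a curve over $K$ with stable reduction $X_0$.

\subsection{The skeleton}
We recall what we need from \cite{BPR}. The skeleton $\Gamma$ is the dual graph of $X_0$, each edge $e$ having a rational length $\ell_e>0$. Separating nodes correspond to \emph{bridges}. A point of $\Gamma$ is \emph{rational} if it lies at rational distance from the vertices. There is a retraction $\tau$ from $X(K)$ onto the set of rational points.

A rational point $w$ defines an absolute value on $K(X)$, with values in $|K|$. Its residue field is the function field of a smooth projective curve $C_w$, of genus $g_w$. This curve is the normalization of the corresponding component of $X_0$ if $w$ is a vertex, and it is $\P^1$ otherwise. The directions $e$ leaving $w$ correspond to distinct points $P_e$ of $C_w$. Reduction maps $\tau^{-1}(w)$ onto the complement of these points. For a divisor $D$ on $X$, we let $\rho_w(D)$ be the image on $C_w$ of the part of $D$ lying in $\tau^{-1}(w)$.

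For a continuous piecewise linear function $u$ on $\Gamma$, let $\partial_eu$ be its outgoing slope in the direction $e$. Let $\Delta u$ be the real divisor whose coefficient $\Delta u(x)$ at a point $x$ is the sum of the outgoing slopes at $x$. It has degree $0$. Two divisors on $\Gamma$ are \emph{equivalent} if their difference is $\Delta u$ for some $u$ with integer slopes.

Let $f\in K(X)^*$. The function $\log|f|$ on $\Gamma$ is piecewise linear with integer slopes. Dividing $f$ by a constant which has the same absolute value at $w$ and reducing, one gets a non-zero rational function $\bar f$ on $C_w$. The slope formula \cite[Theorem 5.15]{BPR} gives
\begin{equation}\label{slope}
\dv\bar f=\rho_w(\dv f)-\sum_e(\partial_e\log|f|)\,P_e,
\qquad \Delta\log|f|=\tau_*\dv f .
\end{equation}

\subsection{Effective resistance}
View $\Gamma$ as an electrical network in which resistance equals length, and let $R(x,y)$ be the effective resistance between two points. We refer to \cite{BF} for the following standard facts. The function $R$ is a distance, and it is additive across a bridge. For fixed $y$ and $y'$, the function $R(\cdot,y)-R(\cdot,y')$ is piecewise linear and
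\begin{equation}\label{lapR}
\Delta\bigl(R(\cdot,y)-R(\cdot,y')\bigr)=2[y]-2[y'].
\end{equation}

If an edge $e$ is not a bridge, let $R_e$ be the resistance between its ends once its interior is removed, and set $c_e=\ell_e/(\ell_e+R_e)$. If $e$ is a bridge, set $c_e=0$. These numbers are rational. By Foster's identity their sum is the first Betti number $b_1$ of $\Gamma$. Writing $m_e$ for the midpoint of $e$, we get a rational divisor
$$\Theta=\sum_e c_e[m_e]+\sum_w g_w[w]$$
of degree $g$. It is Zhang's admissible measure \cite{Zh}, multiplied by $g$, with the mass of each edge moved to its midpoint.

\section{The proof of Theorem \ref{positive}}

\subsection{From the curve to the graph}
We keep the notation of the previous section. Theorem \ref{positive} will follow from the next statement.

\begin{proposition}\label{key}
Assume that $X_0$ satisfies $(*)$. Let $m\geq 3$ be an integer, larger than the number of separating nodes on any component of $X_0$, such that all the numbers $mc_e$ are integers. Let $D$ be a divisor on $X$ such that $\tau_*D$ is equivalent to $m\Theta$, and let $L=\O(D)$. Then $M_L$ is strongly semistable.
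\end{proposition}

\begin{proof}[Proof of Theorem \ref{positive}, assuming Proposition \ref{key}]
The curve and the given line bundle are defined over a finitely generated subfield $K_0$ of $k$. Consider the local ring, at the point corresponding to $X_0$, of the closure of the moduli point of $X$. It is not a field, as $X_0$ is singular. By \cite[7.1.7]{EGA}, it is dominated by a discrete valuation ring with fraction field $K_0$. Let $K$ be a completed algebraic closure of $K_0$ for this valuation. The stable reduction of $X$ over $K$ is $X_0$, up to a change of base field, and it suffices to prove strong semistability over $K$.

(1) Write $A=\O(D_1)$. Choose $n_1\geq 1$ such that $m_1=n_1\deg A/g$ and all the numbers $m_1c_e$ are integers. The divisor $n_1\tau_*D_1-m_1\Theta$ has degree $0$ and is supported on rational points. Solving Kirchhoff's equations, we find that it equals $\Delta u$ for a function $u$ with rational slopes. So a positive multiple of it is equivalent to $0$, and Proposition \ref{key} applies to $nD_1$ for sufficiently divisible $n$.

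(2) Here $\Gamma$ is a segment. All the numbers $c_e$ vanish, each component contains at most two separating nodes, and any two divisors of the same degree on $\Gamma$ are equivalent.
\end{proof}

The rest of this section proves Proposition \ref{key}. We have $d=mg$ and $r=(m-1)g$, and we set
$$\beta=\frac dr=\frac m{m-1}\leq\frac32 .$$

\subsection{Subdividing the skeleton}
Cut each edge $e$ which is not a bridge into $mc_e$ equal pieces, called \emph{short edges}. Let $W$ be the vertex set of the resulting graph, which has no loops. From now on, an edge means a short edge or a bridge.

A short edge cut from $e$ has length $\ell=\ell_e/(mc_e)=(\ell_e+R_e)/m$. It is in parallel with a resistance $(m-1)\ell$. Hence its ends $w$, $w'$ satisfy
\begin{equation}\label{balanced}
\beta\,R(w,w')=\ell .
\end{equation}

Let $E$ be the sum of the midpoints of the short edges and of $\sum_w mg_w[w]$. The midpoints of the pieces of $e$ are symmetric about $m_e$, so $E$ is equivalent to $m\Theta$. Choose a function $\chi$ with integer slopes, and with rational values on $W$, such that $\tau_*D+\Delta\chi=E$. For $w\in W$, the divisor
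$$D_w=\rho_w(D)+\sum_e(\partial_e\chi)\,P_e$$
on $C_w$ has degree $mg_w$.

Let $s\in H^0(X,\O(D))$ be non-zero, and let $u=\log|s|-\chi$. Formula \eqref{slope} becomes
\begin{equation}\label{slopes}
\begin{gathered}
\Delta u=\tau_*(\dv s+D)-E,\\
\dv\bar s+D_w=\rho_w(\dv s+D)-\sum_e(\partial_eu)\,P_e .
\end{gathered}
\end{equation}

For each $w\in W$, choose a set $Z_w\subset C_w$ with $m$ elements if $g_w=1$ and one element if $g_w=0$, such that
\begin{itemize}
\item $Z_w$ contains $P_e$ for every bridge $e$ at $w$, and for no short edge $e$;
\item $H^0(C_w,\O(D_w-Z_w))=0$.
\end{itemize}
If $g_w=0$, this is possible because there is at most one bridge at $w$. If $g_w=1$, it is possible because at least one of the $m$ points can be moved freely.

Let $I$ be the disjoint union of the sets $Z_w$, in which the two points attached to each bridge are identified. An element $i$ of $I$ is thus either a bridge or a \emph{free point}, that is, a point of some $Z_w$ which is not one of the $P_e$. Let $S_i\subset W$ be the set of the two ends of $i$ in the first case, and $\{w\}$ in the second. We regard $Z_w$ as the subset $\{i\mid w\in S_i\}$ of $I$.

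If there are $b$ bridges, there are $mb_1+b$ edges, so $\#W=(m-1)b_1+b+1$. Therefore
$$\#I=\#W+(m-1)\sum_wg_w-b=(m-1)g+1=h^0(X,L).$$

\subsection{Potentials}
For $v\in W$, let $\psi_v$ be the function which is linear on the edges and takes the value $\frac\beta2R(w,v)$ at each $w\in W$. By \eqref{lapR}, there is a real divisor $\eta$ of degree $1$, independent of $v$, such that
\begin{equation}\label{lappsi}
\Delta\psi_v=\beta\,([v]-\eta).
\end{equation}
If $i$ is a free point of $Z_v$, set $\psi_i=\psi_v$. If $i$ is a bridge of length $\ell$ with ends $v$ and $v'$, set
$$\psi_i=\tfrac12(\psi_v+\psi_{v'})-\tfrac14\beta\ell .$$
This last function vanishes on the bridge. It equals $\psi_v$ on the side of $v$, and $\psi_{v'}$ on the side of $v'$. In both cases,
\begin{equation}\label{lappsii}
\Delta\psi_i(x)=-\beta\,\eta(x)\qquad\text{for all }x\in\Gamma\setminus S_i .
\end{equation}

\subsection{Sections with prescribed decay}

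\begin{lemma}\label{basis}
For each $i\in I$, there is a non-zero $s_i\in H^0(X,\O(D))$ with the following properties.\\
\textup{(1)} The function $\log|s_i|-\chi+\psi_i$ is $\leq 0$ on $W$ and vanishes on $S_i$.\\
\textup{(2)} For $v\in S_i$, the reduction $\bar s_i$ on $C_v$ is a section of $\O(D_v)$. It vanishes at every point of $Z_v$ except $i$, where it does not vanish.
\end{lemma}

\begin{proof}
Fix $i$. Every bridge $j\neq i$ has a \emph{near} end, on the side of $S_i$, and a \emph{far} end. For each $j\in I\setminus\{i\}$, choose a point $x_j\in X(K)$ as follows. If $j$ is a free point of $Z_w$, then $x_j$ lies in $\tau^{-1}(w)$ and reduces to $j$. If $j$ is a bridge of length $\ell$, then $\tau(x_j)$ is the point of $j$ at distance $\ell/4$ from the far end.

These are $h^0(X,L)-1$ distinct points, so there is a non-zero $s$ with $\dv s+D\geq\sum x_j$. Set $u=\log|s|-\chi$. Say that an edge $e$ \emph{rises} at its end $w$ if $e$ is short and $\partial_eu\geq1$ at $w$, or if $e$ is a bridge and $\partial_eu\geq 0$ at $w$.

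\emph{Step 1. Some edge rises at each $w\in W\setminus S_i$.} Otherwise, since the slopes of $u$ are integers, \eqref{slopes} would give $\dv\bar s+D_w\geq Z_w$. This contradicts the choice of $Z_w$.

\emph{Step 2. Growth along rising edges.} Suppose that a short edge of length $\ell$, from $w$ to $w'$, rises at $w$. By \eqref{slopes}, the slope of $u$ along it can decrease only at the midpoint, and there by at most $1$. So $u(w')\geq u(w)+\ell/2$. By \eqref{balanced}, this reads
\begin{equation}\label{growth}
u(w')\geq u(w)+\tfrac\beta2R(w,w').
\end{equation}
Now suppose that a bridge $j\neq i$ of length $\ell$ rises at its far end $w$, and let $w'$ be its near end. The function $u$ is convex on $j$, and its slope increases by at least $1$ at $\tau(x_j)$. So $u(w')\geq u(w)+3\ell/4$. As $\beta\leq 3/2$, inequality \eqref{growth} holds again. Moreover, $j$ does not rise at $w'$.

\emph{Step 3. Every bridge $j\neq i$ rises at its far end.} Let $\Gamma'$ be the part of $\Gamma$ on the far side of $j$. By induction on the size of $\Gamma'$, we may assume the claim for the bridges contained in $\Gamma'$. By Step 2, these rise only at their far ends. Let $w\in W\cap\Gamma'$ be a vertex at which $u$ is maximal on $W\cap\Gamma'$. Some edge rises at $w$ by Step 1. By \eqref{growth} it is not an edge of $\Gamma'$, so it is $j$.

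\emph{Step 4. Decay.} Start from $w\in W\setminus S_i$ and follow rising edges until $S_i$ is reached. By Steps 2 and 3, each move satisfies \eqref{growth}. So $u$ increases strictly, and the path does end, at the vertex $v$ of $S_i$ which lies on the same side as $w$. The triangle inequality for $R$ gives
\begin{equation}\label{decay}
u(w)\leq u(v)-\tfrac\beta2R(w,v)=u(v)-\psi_i(w).
\end{equation}

\emph{Step 5. Behaviour on $S_i$.} Let $v\in S_i$. No short edge rises at $v$, by \eqref{growth} and \eqref{decay}. No bridge $j\neq i$ rises at $v$, by Steps 2 and 3. If $i$ is a bridge, the argument of Step 1 applies at both of its ends, so $i$ rises at both. Being convex on $i$, the function $u$ is then constant on $i$.

In all cases we can multiply $s$ by a constant so that $u$ vanishes on $S_i$. Call the result $s_i$. Then (1) follows from \eqref{decay}. By \eqref{slopes}, $\bar s_i$ is a section of $\O(D_v)$ vanishing on $Z_v\setminus\{i\}$. It is non-zero, so it cannot also vanish at $i$. This proves (2).
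\end{proof}

By property (2), the reductions $\bar s_i$ with $i\in Z_w$ form a basis of $H^0(C_w,\O(D_w))$.

\subsection{The maximum principle}

\begin{lemma}\label{maximum}
Let $q\geq 1$ be a power of $p$ and let $N$ be a divisor on $X$. If $\sum_{i\in I}f_is_i^q=0$, with $f_i\in H^0(X,\O(N))$ not all zero, then $\deg N\geq q\beta$.
\end{lemma}

\begin{proof}
For the indices $i$ such that $f_i\neq 0$, set $\varphi_i=\log|f_i|-q\psi_i$. Let $\varphi$ be the maximum of these functions. We claim that
\begin{equation}\label{claim}
\Delta\varphi(x)+(\tau_*N)(x)\geq q\beta\,\eta(x)\qquad\text{for all }x\in\Gamma .
\end{equation}
Since $\Delta\varphi$ has degree $0$ and $\eta$ has degree $1$, the lemma follows by summing over $x$.

Fix $x$, and let $J$ be the set of the indices $i$ with $\varphi_i(x)=\varphi(x)$. For $i\in J$ we have $\partial_e\varphi\geq\partial_e\varphi_i$ in every direction $e$ at $x$.

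Suppose first that $x\notin S_i$ for some $i\in J$. Then \eqref{slope} and \eqref{lappsii} give
$$\Delta\varphi(x)\geq\Delta\varphi_i(x)=(\tau_*\dv f_i)(x)+q\beta\,\eta(x),$$
and \eqref{claim} follows from $\dv f_i\geq -N$.

Otherwise $x=w$ lies in $W$ and $J\subset Z_w$. By Lemma \ref{basis}(1),
$$\log|f_is_i^q|(w)\leq\varphi_i(w)+q\chi(w),$$
with equality for $i\in Z_w$. So the terms of the relation with largest absolute value at $w$ are exactly those indexed by $J$. For $i\in J$, divide all the $f_i$ by one constant and all the $s_i$ by another, and reduce. We get
\begin{equation}\label{reduced}
\sum_{i\in J}\bar f_i\,\bar s_i^{\,q}=0\qquad\text{on }C_w,
\end{equation}
and all the terms are non-zero. In particular $\#Z_w\geq 2$, so $C_w$ is elliptic. Consider the divisor
$$N_w=\rho_w(N)+\sum_e\bigl\lfloor\partial_e(\varphi+q\psi_w)\bigr\rfloor\,P_e$$
on $C_w$. We check that $\dv\bar f_i+N_w\geq0$ for all $i\in J$.

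Away from the points $P_e$, this is clear from \eqref{slope}. Next, $\partial_e\log|f_i|$ is an integer, and it is at most $\partial_e(\varphi+q\psi_i)$. We have $\partial_e\psi_i=\partial_e\psi_w$ unless $i$ is the bridge $e$ itself. So the inequality holds at $P_e$ for all $i\neq e$. Finally, suppose that a bridge $e$ at $w$ belongs to $J$. By Lemma \ref{basis}(2), the functions $\bar s_i/\bar s_e$ are regular at $P_e$. By \eqref{reduced},
$$\bar f_e=-\sum_{i\in J\setminus\{e\}}\bar f_i\,(\bar s_i/\bar s_e)^q,$$
so $\bar f_e$ satisfies the inequality at $P_e$ too.

We can now apply Lemma \ref{elliptic} to \eqref{reduced}. Together with \eqref{lappsi}, it gives
$$q\beta\leq\deg N_w\leq(\tau_*N)(w)+\Delta\varphi(w)+q\beta\,(1-\eta(w)),$$
which is \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemma \ref{maximum} with $q=1$ and $N=0$ shows that the $s_i$ are linearly independent. There are $h^0(X,L)$ of them, so they form a basis. The same lemma then says that $H^0(F^{a*}M_L\otimes\O(N))=0$ whenever $\deg N<p^a\beta$. We conclude by Lemma \ref{criterion}.
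\end{proof}

\section{Genus $2$ and Hilbert--Kunz multiplicities}

\subsection{Curves of genus $2$}

\begin{proof}[Proof of Theorem \ref{genus2}]
Suppose that $X$ is defined over a finite field. It is hyperelliptic, so Theorem \ref{negative} applies. For any $n_0$, the interval $[T,cT]$ contains a multiple of $n_0\deg A$ once $T$ is large. Hence $M_{A^n}$ fails to be strongly semistable for infinitely many multiples $n$ of $n_0$.

Suppose that $X$ cannot be defined over a finite field. The closure of its moduli point in $\overline M_2$ is then complete and of positive dimension. Since $M_2$ is affine \cite{Ig}, the curve $X$ has a singular limit $X_0$. A singular stable curve of genus $2$ has components of geometric genus at most $1$, and it has at most one separating node. So $X_0$ satisfies $(*)$, and Theorem \ref{positive} applies.
\end{proof}

\subsection{Hilbert--Kunz multiplicities}
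Let $\deg L=d\geq 2g+1$, and let $e_{HK}(X,L)$ be the Hilbert--Kunz multiplicity of the standard graded ring $\bigoplus_{j\geq 0} H^0(X,L^j)$. For large $a$, let $r_j$ and $p^a\mu_j$ be the ranks and slopes of the Harder--Narasimhan quotients of $F^{a*}M_L$. The formula of Brenner \cite{Br} and Trivedi \cite{Tr} can be written as
$$e_{HK}(X,L)=\frac{d(r+1)}{2r}+\frac1{2d}\sum_jr_j\Bigl(\mu_j+\frac dr\Bigr)^2 .$$
Our theorems therefore translate as follows.

\begin{corollary}
Let $A$ be an ample line bundle on $X$ and set $d=n\deg A$. If $X$ has a limit satisfying $(*)$, then
$$e_{HK}(X,A^n)=\frac{d\,(d-g+1)}{2\,(d-g)}$$
for sufficiently divisible $n$. If $X$ is as in Theorem \ref{negative}, the left-hand side is strictly larger for infinitely many $n$ in every arithmetic progression. In genus $2$, the sequence $e_{HK}(X,A^n)$ thus determines whether $X$ can be defined over a finite field.
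\end{corollary}

For example, let $p\geq5$ and let $X$ be the curve $y^2=(x^3-1)(x^3-t)$, with $t\neq 0,1$. If $t$ is transcendental over $\F_p$, the limit at $t=0$ is a union of two elliptic curves. Then $e_{HK}(X,L)=d(d-1)/(2d-4)$ for every $L$ of even degree $d\geq 6$. If $t$ is algebraic, there are infinitely many even $d$ for which this equality holds for no $L$.

\begin{remark}
Theorem \ref{genus2} does not extend verbatim to large genus. Let $p$ be odd, let $Y$ be an ordinary curve of genus $3$ over a finite field, and let $X$ be a double cover of $Y_k$ branched at two points, one of which is not defined over $\overline\F_p$. Then $X$ has genus $6$ and cannot be defined over a finite field. Theorem \ref{negative} nevertheless applies, since $3>\sqrt6$.
\end{remark}

Two questions remain. For $g\geq 3$, some curves are covered by neither Theorem \ref{negative} nor Theorem \ref{positive}. Also, we do not know whether Theorem \ref{positive} holds for all large $n$, since our proof needs divisibility to construct the divisor $E$.

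\begin{thebibliography}{EGA}

\bibitem[BF]{BF} M. Baker, X. Faber, \emph{Metrized graphs, Laplacian operators, and electrical networks}, Contemp. Math. 415 (2006), 15--33.

\bibitem[BPR]{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013), 93--121.

\bibitem[Br]{Br} H. Brenner, \emph{The rationality of the Hilbert--Kunz multiplicity in graded dimension two}, Math. Ann. 334 (2006), 91--110.

\bibitem[BM]{BM} H. Brenner, P. Monsky, \emph{Tight closure does not commute with localization}, Ann. of Math. 171 (2010), 571--588.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES 8 (1961).

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, London Math. Soc. Lecture Note Ser. 179 (1992), 149--156.

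\bibitem[FT]{FT} N. Fakhruddin, V. Trivedi, \emph{Hilbert--Kunz functions and multiplicities for full flag varieties and elliptic curves}, J. Pure Appl. Algebra 181 (2003), 23--52.

\bibitem[FL]{FL} G. Farkas, E. Larson, \emph{The minimal resolution property for points on general curves}, arXiv:2209.11308.

\bibitem[FM]{FM} M. Fulger, T. Murayama, \emph{New constructions of nef classes on self-products of curves}, arXiv:2101.09827.

\bibitem[Ig]{Ig} J. Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. 72 (1960), 612--649.

\bibitem[JP]{JP} D. Jensen, S. Payne, \emph{Tropical independence II: The maximal rank conjecture for quadrics}, Algebra Number Theory 10 (2016), 1601--1640.

\bibitem[Mo]{Mo} P. Monsky, \emph{Hilbert--Kunz functions in a family: point-$S_4$ quartics}, J. Algebra 208 (1998), 343--358.

\bibitem[Od]{Od} T. Oda, \emph{Vector bundles on an elliptic curve}, Nagoya Math. J. 43 (1971), 41--72.

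\bibitem[SV]{SV} K.-O. St\"ohr, J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem[Tr]{Tr} V. Trivedi, \emph{Semistability and Hilbert--Kunz multiplicities for curves}, J. Algebra 284 (2005), 627--644.

\bibitem[Zh]{Zh} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993), 171--193.

\end{thebibliography}

\end{document}
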